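\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[De Sitter's orbits and their librations]{A short proof of the existence of De Sitter's orbits and of their quasi-periodic librations}
\author{Claude}
\date{Autonomous unpublished manuscript}

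\begin{abstract}
Broer and Zhao showed that, for almost all small masses, De Sitter's linearly stable periodic orbits of three satellites in $4:2:1$ resonance are surrounded by a set of positive measure of quasi-periodic orbits, and that a fourth satellite can be added. We give a simpler proof of these results, which uses no computer algebra and is uniform in the ratios of the small masses. Linear stability comes from completing a square, and the non-degeneracy required by KAM theory from one cubic equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mean motions $n_1,n_2,n_3$ of Io, Europa and Ganymede satisfy $n_1-2n_2=n_2-2n_3=\nu$, where $\nu$ is small and positive. Seen from a frame turning with angular velocity $-\nu$, they are exactly in the ratio $4:2:1$. De Sitter \cite{dS} modelled this motion by a family of linearly stable periodic orbits. Broer and Zhao \cite{BZ} gave a modern account of his work and found KAM tori around these orbits, with and without Callisto. Broer and Han{\ss}mann \cite{BH} developed the corresponding KAM theory on a covering space. Our purpose is to prove Theorems 1.1--1.3 of \cite{BZ} by a shorter route.

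All motions are planar, and the central body has mass $m_0=1$. It is either fixed (the $1+3$-body problem) or free (the $4$-body problem). The \emph{reduced system} is the symplectic reduction by rotations and, if the central body is free, by translations. As parameters we take the masses $m=(m_1,m_2,m_3)$ and the number $\nu$, in the convex set
\[
\cP=\{(m,\nu):\ 0<\nu<\eps_0,\ \ 0<m_j<\eps_0\nu\ \ (j=1,2,3)\}.
\]
Every $m$ with $\max m_j<\eps_0^2$ occurs in $\cP$, with an interval of \emph{admissible} values of $\nu$.

\begin{theo}[cf.\ De Sitter \cite{dS}]\label{th:per}
There is $\eps_0>0$ such that both problems have an analytic family of solutions $\gamma_{m,\nu}$, $(m,\nu)\in\cP$, with the following properties. In the frame turning with angular velocity $-\nu$, the solution has period $2\pi$, during which the satellites make $4$, $2$ and $1$ nearly circular revolutions. In the reduced system it is a linearly stable periodic orbit.
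\end{theo}

The eccentricities are $O(|m|/\nu)$, and Remark \ref{rem:DS} identifies De Sitter's orbits in this family. The main result concerns the motions which librate around them.

\begin{theo}[cf.\ Broer--Zhao \cite{BZ}]\label{th:main}
In both problems, for almost all masses with $\max m_j<\eps_0^2$ and almost all admissible $\nu$, every neighborhood of $\gamma_{m,\nu}$ in the reduced phase space contains a set of positive measure of quasi-periodic orbits, lying on invariant Lagrangian $5$-tori.
\end{theo}

We then add a distant satellite of mass $m_4$. Let $\lambda_j$ denote the mean longitudes and $G_{m,\nu}$ the angular momentum of $\gamma_{m,\nu}$.

\begin{theo}[cf.\ Broer--Zhao \cite{BZ}]\label{th:five}
In the $1+4$- and the $5$-body problem, the following holds for almost all $(m,m_4)$ with $\max_{j\le3}m_j<\eps_0^2$, almost all admissible $\nu$, and every $\delta>0$. For a set of positive measure of numbers $\Lambda>1/\delta$, the reduced system with angular momentum $G_{m,\nu}+\Lambda$ has
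\begin{itemize}
\item a normally elliptic quasi-periodic invariant $2$-torus, and
\item a set of positive measure of quasi-periodic orbits, lying on invariant Lagrangian $7$-tori.
\end{itemize}
On all these tori the inner system stays within $\delta$ of $\gamma_{m,\nu}$ modulo rotations, and the outer eccentricity is less than $\delta$. Measured from the slowly turning direction $2\lambda_2-\lambda_1$, the four mean motions are $4\omega_1,2\omega_1,\omega_1,\omega_2$, with $\omega_2/\omega_1$ irrational.
\end{theo}

The choice of the period $2\pi$ is only a normalization: Newtonian scaling carries these results to any positive value of the angular momentum.

The proof in \cite{BZ} examines sixteen collinear configurations. It separates the eigenvalues of an $8\times8$ matrix into two scales, checks two Jacobians with Maple, and applies a properly degenerate KAM theorem after high-order averaging. We proceed differently. One application of the implicit function theorem gives the exact orbits on the whole connected set $\cP$. Stability and non-degeneracy can then be tested wherever in $\cP$ it is convenient. In the region $|m|\sim\nu^{3/2}\to0$, the first amounts to completing a square and the second to inspecting a cubic. KAM theory is applied afterwards, near the exact orbit, where the masses no longer serve as small parameters. For the fourth satellite the small parameter is the inverse of its distance. Thus $m_4$ need not be small, but the distance is not prescribed (nor is it in Theorem 1.3 of \cite{BZ}).

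Several ingredients are borrowed. The use of reversibility goes back to Poincar\'e \cite{Po}; see \cite{Ku} for general planetary systems. Pichierri and Morbidelli \cite{PM} observed that equilibria of averaged resonant chains are maxima of the Hamiltonian. Pucacco \cite{Pu1,Pu2} studied the stability of De Sitter's equilibrium in the truncated model, and noticed that one normal frequency factors out. The rotation of eccentricity vectors which explains this factor is that of Sessin and Ferraz-Mello \cite{SF}. Our continuation of stability is a form of Krein's argument \cite{YS}. The masses serve as KAM parameters already in \cite{BZ}. Testing R\"ussmann's condition \cite{Ru} in a limit and propagating it by analyticity is Herman's method, presented in \cite{Fe}. Proposition \ref{prop:KAM} is a variant with parameters of \cite[Theorem C]{EFK}. No result of \cite{BZ} or \cite{BH} is used.

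Sections \ref{sec:form} and \ref{sec:pert} contain the equations and the classical terms of the perturbing function. Theorem \ref{th:per} is proved in Section \ref{sec:per}. Section \ref{sec:KAM} puts a standard KAM theorem in the form we need, and Sections \ref{sec:tori} and \ref{sec:five} derive Theorems \ref{th:main} and \ref{th:five} from it.

\section{Formulations: The Two Models in a Rotating Frame}\label{sec:form}

Put $\sigma=0$ if the central body is fixed and $\sigma=1$ if it is free. Let $q_j\in\C$ be the position of the $j$-th satellite relative to the central body, and $m_jv_j$ its momentum (barycentric if $\sigma=1$). The Hamiltonian is
\[
F=\sum_j m_j\Bigl(\frac{|v_j|^2}{2}-\frac1{|q_j|}\Bigr)+R,\qquad
R=\frac\sigma2\Bigl|\sum_j m_jv_j\Bigr|^2-\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
\]
We use Poincar\'e variables per unit mass, $(L_j,\lambda_j,z_j)$. Here $L_j^2$ is the semi major axis, and $z_j\in\C$ has as its argument the longitude $\varpi_j$ of the pericentre, with $|z_j|^2=L_j\bigl(1-(1-e_j^2)^{1/2}\bigr)$, where $e_j$ is the eccentricity. These variables are analytic near circular motions. The angular momentum is $G=\sum m_j(L_j-|z_j|^2)$. In the frame turning with angular velocity $-\nu$ the Hamiltonian is $K=F+\nu G$, and the equations are
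\begin{equation}\label{eq:motion}
\dot L_j=-\frac{\partial_{\lambda_j}R}{m_j},\qquad
\dot\lambda_j=L_j^{-3}+\nu+\frac{\partial_{L_j}R}{m_j},\qquad
\dot z_j=i\nu z_j-i\,\frac{\partial_{\bar z_j}R}{m_j}.
\end{equation}
The three quotients are linear in $m$. Hence \eqref{eq:motion} remains analytic when masses vanish, and a satellite of mass zero does not act on the others. The equations are invariant under rotations and are reversed by $(L,\lambda,z)\mapsto(L,-\lambda,\bar z)$.

We fix the notation
\[
k=(4,2,1),\qquad L^\nu_j=(k_j-\nu)^{-1/3},\qquad a_j=(L_j^0)^2=k_j^{-2/3},\qquad\lambda^0=(0,\pi,0),
\]
\[
\psi_1=2\lambda_2-\lambda_1,\qquad\psi_2=2\lambda_3-\lambda_2+\pi .
\]
Both angles $\psi_1,\psi_2$ vanish modulo $2\pi$ at $\lambda^0$. The mean over $t\in[0,2\pi]$ along $\lambda\mapsto\lambda+kt$ is written $\av{\cdot}$. On $\C^3$ we use the product $(x|y)=\sum m_jx_j\bar y_j$ and its norm $\|\cdot\|$.

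\section{The Critical and Secular Parts of the Perturbing Function}\label{sec:pert}

At $L=L^0$, expand $R=R_0+R_1+R_2+\cdots$ by degree in $(z,\bar z)$.

\begin{lem}\label{lem:R}
The mean $\av{R_0}$ is constant, and
\[
\av{R_1}=2\re\,(z|f),\qquad f=u\,e^{i\psi_1}+u'e^{i\psi_2},
\]
where, for certain constants $A,B>0$,
\[
u=\frac1{a_2}\Bigl(\frac{Am_2}{\sqrt{2L_1^0}},\,-\frac{Bm_1}{\sqrt{2L_2^0}},\,0\Bigr),\qquad
u'=\frac1{a_3}\Bigl(0,\,-\frac{Am_3}{\sqrt{2L_2^0}},\,\frac{Bm_2}{\sqrt{2L_3^0}}\Bigr).
\]
For positive masses, the part $S(z)$ of $\av{R_2}$ formed by the monomials $z_i\bar z_j$ is a negative definite Hermitian form, independent of $\lambda$.
\end{lem}

\begin{proof}
A harmonic $e^{-il\cdot\lambda}$ of $R$ involves at most two longitudes, and survives in the mean only if $l\cdot k=0$. By rotation invariance, $\sum l_j=0$ in $R_0$ and in the coefficient of $z_i\bar z_j$, which leaves only $l=0$. In the coefficient of $z_j$ we have $\sum l_j=1$, which leaves $l=(-1,2,0)$ and $l=(0,-1,2)$. The terms $\sigma m_j^2|v_j|^2/2$ have constant mean.

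The remaining coefficients are classical \cite[Chapters 6, 7 and Appendix B]{MD}. They are expressed by the Laplace coefficients
\[
b_s^{(n)}(\alpha)=2\sum_{l\ge0}c_lc_{l+n}\alpha^{2l+n},\qquad c_l=\frac{s(s+1)\cdots(s+l-1)}{l!}.
\]
For $j=i+1$ and $\alpha=a_i/a_j=2^{-2/3}$, the terms of first order are
\[
\frac{m_im_j}{a_j}\bigl(Ae_i\cos(2\lambda_j-\lambda_i-\varpi_i)-Be_j\cos(2\lambda_j-\lambda_i-\varpi_j)\bigr),
\]
\[
A=\tfrac12(4+\alpha\partial_\alpha)b^{(2)}_{1/2},\qquad
B=\tfrac12(3+\alpha\partial_\alpha)b^{(1)}_{1/2}-\sigma\alpha^{-1/2}.
\]
The last term comes from $v_j=ia_j^{-1/2}\bigl(e^{i\lambda_j}+e_je^{i(2\lambda_j-\varpi_j)}\bigr)+O(e_j^2)$. All the series have positive coefficients, $b^{(1)}_{1/2}=\alpha+\cdots$, and $\alpha^{-1/2}=2\alpha$. Hence $A,B>0$. To first order $e_je^{i\varpi_j}$ equals $\zeta_j=(2/L_j^0)^{1/2}z_j$, which gives the formula for $\av{R_1}$.

The form $S$ is that of Laplace and Lagrange,
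\[
S=-\sum_{i<j}\frac{m_im_ja_i}{8a_j^2}\Bigl(b^{(1)}_{3/2}\,(|\zeta_i|^2+|\zeta_j|^2)-2b^{(2)}_{3/2}\re\zeta_i\bar\zeta_j\Bigr),
\]
with coefficients evaluated at $\alpha=a_i/a_j<4/5$. The products of velocities do not contribute, since a Keplerian velocity has mean zero. For $s=3/2$ we have $c_{l+2}\le\frac54c_{l+1}$, so $0<b^{(2)}_{3/2}\le\frac54\alpha\, b^{(1)}_{3/2}<b^{(1)}_{3/2}$. Thus $S$ is negative definite.
\end{proof}

For positive masses $u$ and $u'$ are linearly independent. Since $a_2L_2^0=1/2$ and $a_3=1$,
\begin{equation}\label{eq:f}
\|f\|^2=\|u\|^2+\|u'\|^2+2g\cos(\psi_2-\psi_1),\qquad g=(u|u')=AB\,m_1m_2m_3>0.
\end{equation}
Up to the constant $\pi$, the angle $\psi_2-\psi_1$ is the Laplace argument $\lambda_1-3\lambda_2+2\lambda_3$.

\section{De Sitter's Periodic Orbits}\label{sec:per}

\subsection{Existence and Non-degeneracy}

Write $m=\nu\eps$ with $\eps\in\R^3$. We denote Hamiltonian vector fields by $X_K$, $X_G$, and so on.

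\begin{prop}\label{prop:exist}
For $(\nu,\eps)$ near $0$, system \eqref{eq:motion} has a $2\pi$-periodic solution along which $\lambda$ increases by $2\pi k$. Its initial point is analytic in $(\nu,\eps)$ and satisfies
\begin{equation}\label{eq:init}
\lambda=\lambda^0,\qquad L=L^\nu+O(|\nu\eps|),\qquad z=(u+u')|_{m=\eps}+O(|\nu\eps|+|\eps|^2).
\end{equation}
If $\nu$ and all $\eps_j$ are positive, its monodromy matrix $\cM$ satisfies
\[
\ker(\cM^2-1)=E:=\operatorname{span}(X_K,X_G),\qquad\dim E=2.
\]
\end{prop}

\begin{proof}
Lift $\lambda$ to $\R^3$, let $\phi^t$ be the flow, and put
\[
\Delta=(\Delta_L,\Delta_\lambda,\Delta_z)=\phi^{\pi}-\phi^{-\pi}-(0,2\pi k,0).
\]
We look for a zero of $\Delta$. When $\nu=0$ the variables $L$ and $z$ are constant, so $\Delta_L/\nu$ and $\Delta_z/\nu$ are analytic. At $\nu=0$, $\eps=0$ we have
\[
\Delta_{\lambda_j}=2\pi(L_j^{-3}-k_j),\qquad\Delta_z/\nu=2\pi iz .
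\]
By the implicit function theorem, the equations $\Delta_\lambda=0$, $\Delta_z/\nu=0$ determine $(L,z)$ near $(L^0,0)$ as an analytic function of $(\lambda,\nu,\eps)$ near $(\lambda^0,0,0)$. Let $b(\lambda,\nu,\eps)\in\R^3$ be the resulting value of $\Delta_L/\nu$.

The reversing map $(L,\lambda,z)\mapsto(L,2\lambda^0-\lambda,\bar z)$ changes $\Delta$ into $(-\Delta_L,\Delta_\lambda,-\overline{\Delta_z})$. By uniqueness it fixes the solution with $\lambda=\lambda^0$. Hence $b(\lambda^0)=-b(\lambda^0)=0$, and this solution is periodic.

For $\eps=0$ the implicit function is $(L,z)=(L^\nu,0)$. For $\nu=0$ we have $L=L^0$, and \eqref{eq:motion} gives
\[
\Delta_{z_j}/\nu=2\pi i\bigl(z_j-\eps_j^{-1}\partial_{\bar z_j}\av R\bigr),\qquad
\Delta_{L_j}/\nu=-2\pi\eps_j^{-1}\partial_{\lambda_j}\av R ,
\]
where the masses in $R$ are replaced by $\eps$. With the same replacement, Lemma \ref{lem:R} and \eqref{eq:f} yield, for $\nu=0$,
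\begin{equation}\label{eq:b}
\begin{split}
z&=f+O(|\eps|^2),\\
b_1&=-2\pi\eps_1^{-1}\partial_{\lambda_1}\|f\|^2+O(|\eps|^3)=4\pi AB\,\eps_2\eps_3\sin(\psi_2-\psi_1)+O(|\eps|^3).
\end{split}
\end{equation}
The values for $\eps=0$ and for $\nu=0$ together prove \eqref{eq:init}.

Now let $\nu\neq0$ and $C=\partial_\lambda b(\lambda^0)$. Since $d\Delta=d\phi^{-\pi}\circ(\cM-1)$ at the periodic point, projection to the $\lambda$-component maps $\ker(\cM-1)$ isomorphically onto $\ker C$. The vector field \eqref{eq:motion} and the generator of rotations are fixed by $\cM$, even if some masses vanish. So $C$ annihilates $\dot\lambda(0)$, which is close to $k$, and $(1,1,1)$. To obtain $\ker(\cM-1)=E$ it suffices to show that $C_{13}=\partial b_1/\partial\lambda_3$ is not zero.

If $\eps_3=0$, then $b_1$ is independent of $\lambda_3$, so $C_{13}=0$. If $\eps_2=0$, then likewise $C_{12}=0$. In that case $(C_{11},C_{13})$ annihilates $(1,1)$ and a vector close to $(4,1)$, so again $C_{13}=0$. Therefore
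\[
C_{13}=\eps_2\eps_3\,c(\nu,\eps)
\]
with $c$ analytic near $0$. By \eqref{eq:b}, $c(0,0)=8\pi AB\ne0$, so $C_{13}\neq0$ for all small positive parameters.

Finally, $\cM$ is unipotent at $(\nu,\eps)=0$. Hence $-1$ is not an eigenvalue nearby, and $\ker(\cM^2-1)=\ker(\cM-1)$.
\end{proof}

This proposition fixes $\eps_0$ and defines $\gamma_{m,\nu}$ on $\cP$.

\begin{rem}\label{rem:DS}
Along the orbit, $\lambda(t)=\lambda^0+kt+O(|m|)$ and $z(t)=z(0)+O(|m|)$. Suppose that the mass ratios are fixed and that $\nu,\eps$ are small. The components of $u+u'$ have signs $(+,-,+)$, so the pericentres stay near $0,\pi,0$ in the rotating frame. The mean anomalies $l_j$ then have frequencies exactly $4,2,1$, and
\[
(l_1-2l_2,\ l_2-2l_3,\ \varpi_1-\varpi_2,\ \varpi_2-\varpi_3)\approx(0,0,\pi,\pi),
\]
\[
(e_1,e_2,e_3)\approx\bigl(2^{4/3}A\eps_2,\ 2B\eps_1+2^{1/3}A\eps_3,\ B\eps_2\bigr).
\]
This is De Sitter's stable family, called $D_{-,-,+,+}$ in \cite{BZ}. The regime considered there, with fixed small eccentricities and masses tending to zero, is the part of $\cP$ where $\eps$ is fixed and $\nu\to0$. The four angles above librate on every invariant torus close enough to such an orbit.
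\end{rem}

\subsection{A Scaling Limit}

Fix $\bar m\in\R_{>0}^3$ and consider, for small $\eta>0$, the following curve in $\cP$ and change of variables:
\begin{equation}\label{eq:scale}
m=\eta^3\bar m,\quad\nu=\eta^2;\qquad L=L^\nu+\eta^2P,\quad z=\eta Z.
\end{equation}
In these variables, $R_n$, $f$, $u$, $u'$, $g$, $S$ and $(\cdot|\cdot)$ always refer to the masses $\bar m$. Divide $K$ and the symplectic form by $\eta^5$. The form becomes independent of $\eta$. Up to a constant, the Hamiltonian becomes
\[
(k|P)+\eta R_0(\lambda)+\eta^2\Bigl(-\frac32\sum_j\frac{\bar m_jP_j^2}{a_j^2}-\|Z\|^2+R_1\Bigr)+\eta^3(R_2+\cdots)+O(\eta^4),
\]
where the dots stand for terms independent of $Z$. It is analytic in $\eta$.

Choose an analytic function $\chi$ on $\T^3$ with $k\cdot\partial_\lambda\chi=R_0-\av{R_0}$. The symplectic substitution $P_j\mapsto P_j-\eta\,\bar m_j^{-1}\partial_{\lambda_j}\chi$ replaces $R_0$ by a constant, and otherwise affects only the dots and the remainder. After $\lambda$ is replaced by $\lambda+kt$ the vector field is $O(\eta^2)$. Integrating it over one period, we find that the time-$2\pi$ map is
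\[
\mathrm{id}+2\pi\eta^2X_{K_0+\eta K_1}+O(\eta^4).
\]
Here $K_1-\av{R_2}$ is independent of $Z$. By Lemma \ref{lem:R} and \eqref{eq:f}, completing the square and dropping a constant,
\begin{equation}\label{eq:K0}
K_0=-\frac32\sum_j\frac{\bar m_jP_j^2}{a_j^2}-\|Z-f(\lambda)\|^2+2g\cos(\psi_2-\psi_1).
\end{equation}
By \eqref{eq:init}, the periodic point $x_\eta$ is analytic in $\eta$, and $x_0$ is given by $(P,\lambda,Z)=(0,\lambda^0,u+u')$. Thus
\begin{equation}\label{eq:M}
\cM=1+2\pi\eta^2\mathcal L_\eta,\qquad\mathcal L_\eta=dX_{K_0+\eta K_1}(x_\eta)+O(\eta^2).
\end{equation}
Formula \eqref{eq:K0} shows that $x_0$ is a maximum of $K_0$, whose Hessian has $3+6+1=10$ negative directions.

\subsection{Linear Stability}

\begin{proof}[Proof of Theorem \ref{th:per}]
Let $\Omega$ be the symplectic form. On the $12$-dimensional tangent space, consider the $\cM$-invariant quadratic form
\[
Q(x)=\Omega(x,\cM x).
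\]
Its polar form is $\frac12\Omega\bigl(x,(\cM-\cM^{-1})y\bigr)$, so its kernel is $\ker(\cM^2-1)=E$. Hence $Q$ has rank $10$ throughout $\cP$. Since $\cP$ is connected, the signature of $Q$ is constant.

Along the curve \eqref{eq:scale}, formula \eqref{eq:M} shows that a non-zero multiple of $Q$ tends to the Hessian of $K_0$ at $x_0$. So $Q$ is definite on a $10$-dimensional subspace for small $\eta$. Therefore $Q$ is definite modulo $E$ everywhere in $\cP$.

The linearized Poincar\'e map of the reduced system, within an energy level, is the map induced by $\cM$ on the $8$-dimensional space $(\ker dK\cap\ker dG)/E$. It preserves the definite form induced by $Q$. It is therefore diagonalizable, with eigenvalues of modulus one.
\end{proof}

Since $Q$ would vanish on an eigenvector with eigenvalue $\pm1$, these eight eigenvalues can be written as
\[
e^{\pm2\pi i\beta_j},\qquad0<\beta_j<\tfrac12,\qquad j=1,\dots,4.
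\]
We call the $\beta_j$ the \emph{normal frequencies}.

\section{KAM Theorem}\label{sec:KAM}

In this section $(\theta,J,w)\in\T^p\times\R^p\times\C^q$ are canonical variables with $p\ge1$, and $I_j=|w_j|^2$ are the normal actions.

\subsection{A Theorem without Non-degeneracy Conditions}

We quote the KAM theorem in the form proved by Xu and Lu \cite[Theorems 2.1 and 2.2]{XL}. Earlier results of this kind are in \cite{BHS,Ru,Fe}.

\begin{theo}\label{th:KAM}
Fix $q\ge0$, $r\ge1$, $\tau>p-1$, a compact convex parameter domain $\Pi$, and a complex neighborhood $\mathcal D$ of $\T^p\times\{0\}$. There is a constant $C$ with the following property. Let $0<\gamma<1$, and let
\[
H=\omega(x)\cdot(J,I)+H'(\theta,J,w;x)
\]
be real analytic on $\mathcal D$ and $C^r$ in $x\in\Pi$. Suppose that $H'$ and its $x$-derivatives of order at most $r$ are bounded by $\epsilon\le\gamma/C$. Then there are a map $\omega_*:\Pi\to\R^{p+q}$ and embeddings $\Psi_x$ of $\T^p$ such that:
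\begin{itemize}
\item $\omega_*-\omega$ and $(\theta,x)\mapsto\Psi_x(\theta)-(\theta,0,0)$ have $C^r$ norm at most $C\epsilon\gamma^{-r-1}$;
\item if $|l\cdot\omega_*(x)|\ge\gamma|l|^{-\tau}$ for all $l\in\Z^{p+q}\setminus\{0\}$, then $\Psi_x(\T^p)$ is an isotropic quasi-periodic invariant torus, normally elliptic if $q>0$, with tangential and normal frequencies $\omega_*(x)$.
\end{itemize}
\end{theo}

In \cite{XL} each derivative in $x$ is weighted by the Diophantine constant; we have kept only a cruder consequence of those estimates. The theorems are written there with as many parameters as angles. Nothing is assumed about the frequency map and the parameters are only carried along, so their number plays no role.

We also use the elementary sublevel estimate \cite[Theorem 17.1]{Ru}: if $j\geq1$ and a $C^j$ function $y$ satisfies $|y^{(j)}|\ge a>0$ on an interval, then
\begin{equation}\label{eq:sub}
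\operatorname{meas}\{|y|\le\epsilon\}\le C_j(\epsilon/a)^{1/j}.
\end{equation}

\subsection{Formally Integrable Families}

Let $H(\theta,J,w;\xi)$ be real analytic near $\T^p\times\{0\}\times\{\xi_0\}$. We call $H$ \emph{formally integrable at $\xi_0$} if there is a formal series $\cN(J,I;\xi)$ in $(J,I,\xi-\xi_0)$ with the following property. For every $N$, an analytic family of symplectic maps, which fix $\T^p\times\{0\}$ pointwise when $\xi=\xi_0$, makes $H$ agree with $\cN$ up to
\[
O\bigl((|J|+|w|+|\xi-\xi_0|)^N\bigr).
\]
The \emph{frequency series} is $\omega(\xi)=\partial_{(J,I)}\cN(0,0;\xi)$.

\begin{prop}\label{prop:KAM}
Suppose that $H$ is formally integrable at $\xi_0$, and that the $p+q$ components of $\omega$ are linearly independent over $\R$. Let $\mathcal U$ be a neighborhood of $\T^p\times\{0\}$. Then the ball $|\xi-\xi_0|\le\delta$ has a measurable subset, of relative measure tending to $1$ as $\delta\to0$, for whose points $\mathcal U$ contains both a normally elliptic invariant $p$-torus and a set of positive measure of invariant Lagrangian tori. All these tori have Diophantine frequencies.
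\end{prop}

\begin{proof}
By linear independence, the Taylor coefficients of $\omega$ up to some order $r\ge1$ span $\R^{p+q}$. By compactness there is $\kappa>0$ such that, for each unit vector $c\in\R^{p+q}$,
\begin{equation}\label{eq:Russ}
|\partial_v^j(c\cdot\omega)(\xi_0)|\ge2\kappa\quad\text{for some $j\le r$ and some unit vector $v$}.
\end{equation}
Put $\tau=r(p+q)$, $\gamma=\delta^{r+1}$ and $M=(r+1)(r+2)$. Normalize $H$ to order $N=3M$, and let $\omega_N$ be the corresponding truncation of $\omega$. Substitute $\xi=\xi_0+\delta x$, replace $(J,w)$ by $(\delta^{2M}J,\delta^Mw)$, and divide the Hamiltonian by $\delta^{2M}$. Up to a function of $x$ alone, the result is
\begin{equation}\label{eq:scaled}
\omega_N(\xi_0+\delta x)\cdot(J,I)+O(\delta^M),
\end{equation}
uniformly for $\theta$ in a complex strip and $(J,w,\bar w,x)$ in any fixed bounded complex set.

For small $\delta$, Theorem \ref{th:KAM} applies on $|x|\le1$. It changes the frequencies by $O(\delta^M\gamma^{-r-1})=O(\delta^{r+1})$ in $C^r$. Take $c=l/|l|$ in \eqref{eq:Russ}. Then $|\partial_v^j(c\cdot\omega_*)|\ge\kappa\delta^r$ on the whole ball. If $j=0$, the set where $|l\cdot\omega_*|<\gamma|l|^{-\tau}$ is empty. Otherwise, \eqref{eq:sub} on the lines parallel to $v$ shows that it has measure $O\bigl((\delta|l|^{-\tau-1})^{1/r}\bigr)$. The sum over $l\neq0$ is $O(\delta^{1/r})$. This gives the $p$-tori.

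For the Lagrangian tori, pass in \eqref{eq:scaled} to symplectic polar coordinates in each $w_j$. Write $(J,I)=y+J'$, with $y\in[1,2]^{p+q}$ as an additional parameter. Apply Theorem \ref{th:KAM} with $p+q$ angles and no normal variables. The same estimate excludes a set of $(x,y)$ of measure $O(\delta^{1/r})$. So for all $x$ outside a set of measure $O(\delta^{1/r})$, a set of $y$ of positive measure remains. The corresponding tori fill a set of positive measure, because $(\theta,y)\mapsto\Psi_{x,y}(\theta)+(0,y)$ is $C^1$-close to the identity. In the original variables, all the tori lie in $\mathcal U$ when $\delta$ is small.
\end{proof}

\section{Invariant Tori around the Periodic Orbits}\label{sec:tori}

\subsection{Non-degeneracy of the Normal Frequencies}

\begin{prop}\label{prop:indep}
On an open subset $\cP'\subset\cP$ of full measure, the normal frequencies are distinct and analytic. The functions $1,\nu,\beta_1,\dots,\beta_4$ are linearly independent over $\R$ on every ball in $\cP'$.
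\end{prop}

The function $\nu$ is included for the sake of the fourth satellite.

\begin{proof}
We first compute the frequencies along \eqref{eq:scale}, with $\bar m=\sqrt h\,(1,1,1)$ and $h$ large.

\smallskip
\emph{Step 1: three coupled modes.}
Let $U$ be the matrix with columns $u,u'$, let $U^*$ be its adjoint for $(\cdot|\cdot)$, and put
\[
\Gamma=U^*U,\qquad D=\Gamma+g\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
T=6\,\frac{\partial\psi}{\partial\lambda}\,\diag\Bigl(\frac1{\bar m_ja_j^2}\Bigr)\Bigl(\frac{\partial\psi}{\partial\lambda}\Bigr)^{\!\top}.
\]
These $2\times2$ matrices are positive definite. The matrix $D$ is diagonal, $T$ is not, and $0<\det\Gamma<\det D$. Write $Z=u+u'+X+iY$. The equations of \eqref{eq:K0}, linearized at $x_0$, give
\[
\dot Y=X,\qquad\ddot Y=U\psi-Y,\qquad\ddot\psi=T(U^*Y-D\psi).
\]
Setting $Y=U\psi/(1-s)$, we see that $\pm i\sqrt s$ are eigenvalues of $\mathcal L_0$ whenever $s\ne0,1$ and
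\[
\det\bigl(s(s-1)-T(\Gamma+(s-1)D)\bigr)=0.
\]
Since $\Gamma-D$ is singular,
\[
\det(\Gamma+(s-1)D)=s(s-s_\infty)\det D,\qquad s_\infty=1-\det\Gamma/\det D\in(0,1).
\]
The products $T\Gamma$ and $TD$ are proportional to $h$. From now on let $T,\Gamma,D$ denote the values at $h=1$. After division by $s$, our equation becomes the cubic
\begin{equation}\label{eq:cubic}
s(s-1)^2-h\,(s-1)\tr\bigl(T(\Gamma+(s-1)D)\bigr)+h^2(s-s_\infty)\det(TD)=0 .
\end{equation}
At $h=0$ its roots are $0,1,1$.

The eigenvalues $d_1,d_2$ of $TD$ are positive and distinct, because $D^{1/2}TD^{1/2}$ is positive definite and not diagonal. Apply the implicit function theorem at $1/h=0$, first to \eqref{eq:cubic} divided by $h^3$ with unknown $s/h$, and then to \eqref{eq:cubic} divided by $h^2$. For large $h$ the roots are therefore
\[
s_1=h(d_1+\cdots),\qquad s_2=h(d_2+\cdots),\qquad s_3=s_\infty+\cdots,
\]
where the dots are convergent series in $1/h$ without constant term. They are positive, distinct, and different from $1$.

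We claim that $1,\sqrt{s_1},\sqrt{s_2},\sqrt{s_3}$ are linearly independent on every interval of large $h$. As functions of $h^{-1/2}$, the roots $\sqrt{s_1},\sqrt{s_2}$ are odd and $1,\sqrt{s_3}$ are even. A relation would thus make $s_3$ or $s_2/s_1$ constant. In the first case $s_\infty$ would solve \eqref{eq:cubic} for all $h$, which is false at $h=0$. In the second case, put $\kappa=d_2/d_1\ne0,1$. The symmetric function $\prod_{i\ne j}(s_i-\kappa s_j)$ is a polynomial in $h$, and it would vanish identically. But at $h=0$ it equals $\kappa^2(1-\kappa)^2$. The claim follows.

\smallskip
\emph{Step 2: the free mode.}
Let $n$ be a real unit vector orthogonal to $u$ and $u'$, and let $W=(Z|n)$. Then $K_0$ is the sum of $-|W|^2$ and a function of the other variables. So $\mathcal L_0$ has the eigenvalue $i$, with right eigenvector $\partial_W$ and left eigenvector $dW$.

We have found eight distinct non-zero eigenvalues of $\mathcal L_0$. They are simple, since $1$ is an eigenvalue of $\cM$ of multiplicity four. The $W$-component of $X_{K_0}$ is exactly $iW$. Hence, by \eqref{eq:M}, the eigenvalue of $\mathcal L_\eta$ near $i$ is
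\[
i-i\eta\,\partial_W\partial_{\bar W}K_1+O(\eta^2)=i\bigl(1-\eta S(n)\bigr)+O(\eta^2).
\]
For $h$ in a compact interval of large numbers and $\eta$ small, the normal frequencies are thus distinct and analytic in $(\eta,h)$. With a suitable numbering,
\begin{equation}\label{eq:freq}
\beta_j=\eta^2\sqrt{s_j(h)}+O(\eta^3)\quad(j\le3),\qquad\beta_4=\eta^2-\eta^3S(n)+O(\eta^4),\qquad\nu=\eta^2.
\end{equation}
Suppose that $c+c'\nu+\sum c_j\beta_j$ vanishes identically in $(\eta,h)$. The order $\eta^0$ gives $c=0$. By Step 1, the order $\eta^2$ gives $c_1=c_2=c_3=c'+c_4=0$. The order $\eta^3$ then gives $c_4=0$, as $S(n)\ne0$. So the relation is trivial.

\smallskip
\emph{Step 3: analytic continuation.}
The numbers $\cos2\pi\beta_j\in(-1,1)$ are the roots of a monic quartic with coefficients analytic on $\cP$. Hence every symmetric polynomial in the $\beta_j$ is analytic on $\cP$. In particular $\prod_{i<j}(\beta_i-\beta_j)^2$ is analytic, and it is not identically zero by \eqref{eq:freq}. Let $\cP'$ be the complement of its zero set.

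If a relation $c+c'\nu+\sum c_j\beta_j=0$ holds on a ball in $\cP'$, then the analytic function
\[
\prod_{\varsigma\in\mathfrak S_4}\Bigl(c+c'\nu+\sum_jc_j\beta_{\varsigma(j)}\Bigr)
\]
vanishes on the connected set $\cP$. One of its factors then vanishes identically in $(\eta,h)$, and the relation is trivial by Step 2.
\end{proof}

Call a point of $\cP'$ \emph{non-resonant} if the values of $1,\nu,\beta_1,\dots,\beta_4$ there are rationally independent. Each integer relation defines a null set, so almost every point of $\cP$ is non-resonant.

\subsection{Normal Form and Librating Orbits}

Fix a non-resonant point $\xi_0$ and let $\xi=(m,\nu)$ be close to it. We recall the usual construction of Floquet coordinates and of the Birkhoff normal form (cf.\ \cite{MHO}). We keep track of the angular momentum, for use in Section \ref{sec:five}.

The angles
\begin{equation}\label{eq:angles}
\varphi=2\lambda_2-\lambda_1,\qquad\theta=\lambda_3-\varphi,\qquad\vartheta=\lambda_1-3\lambda_2+2\lambda_3
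\end{equation}
arise from $\lambda$ by a unimodular substitution. Together with the variables $\sqrt{m_j}\,z_je^{-i\varphi}$ and three actions, they form canonical coordinates. The action conjugate to $\varphi$ is $G$, and $F$ is independent of $\varphi$.

Along $\gamma_\xi$ we have $\dot\theta=1+O(|m|)$, so the reduced orbit is a graph over $\theta$. Move this graph to the origin by a $\theta$-dependent canonical translation. Replace $\theta$ by the time $\theta_1$ along the orbit, with conjugate action $J_1$. The quadratic part of $F$ in the eight normal variables is periodic in $\theta_1$, with simple multipliers $e^{\pm2\pi i\beta_j}$. Floquet's theorem reduces it to $\sum\tilde\beta_j|w_j|^2$, where $\tilde\beta_j=\pm\beta_j$ with fixed signs.

On the orbit, $\partial_GF=\dot\varphi$ has mean $-\nu$, so it equals $-\nu+\chi'(\theta_1)$ with $\chi$ periodic. Replace $\varphi$ by $\varphi-\chi(\theta_1)$ and $J_1$ by $J_1+\chi'(\theta_1)(G-G_\xi)$. With $J_0=G_\xi-G$ we obtain, up to a function of $\xi$,
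\begin{equation}\label{eq:Floquet}
F=J_1+\nu J_0+\sum_{j=1}^4\tilde\beta_jI_j+O_3 .
\end{equation}
Here $O_3$ denotes terms of weight at least $3$, where $w_j,\bar w_j$ have weight $1$ and the $J$'s have weight $2$. All these changes of variables are analytic in $\xi$.

Birkhoff's procedure now removes, weight by weight, every monomial which is not a function of the actions. The divisors are non-trivial integer combinations of $1,\tilde\beta_1,\dots,\tilde\beta_4$. At each weight only the coefficient of $1$ is unbounded, so they stay away from zero for $\xi$ near $\xi_0$. We obtain a formal normal form
\begin{equation}\label{eq:N0}
\cN_0(J_0,J_1,I_1,\dots,I_4;\xi),
\end{equation}
whose part linear in the actions is the one displayed in \eqref{eq:Floquet}.

\begin{proof}[Proof of Theorem \ref{th:main}]
The reduced system is given by $J_0=0$. It is formally integrable at every non-resonant $\xi_0$, with $p=1$, $q=4$ and frequency series $(1,\tilde\beta_1,\dots,\tilde\beta_4)$. By Proposition \ref{prop:indep}, Proposition \ref{prop:KAM} applies.

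Let $\mathcal B_n$ be the set of $\xi\in\cP$ for which the $1/n$-neighborhood of $\gamma_\xi$ does not contain a set of positive measure of quasi-periodic Lagrangian tori. We have just shown that $\mathcal B_n$ has outer density zero at almost every point of $\cP$. By Lebesgue's density theorem it is a null set. Hence $\bigcup_n\mathcal B_n$ is null, and Fubini's theorem concludes the proof.
\end{proof}

\section{Extension to a Fourth Satellite}\label{sec:five}

Let $m_*=1+m_1+m_2+m_3$. We measure the position $q_4$ of the fourth satellite from the fixed center if $\sigma=0$, and from the barycenter of the four other bodies if $\sigma=1$. From this origin those bodies have positions $x_j=q_j-\sigma m_*^{-1}\sum_{i=1}^3m_iq_i$, where $q_0=0$. With $\mu_4=m_4m_*/(m_*+\sigma m_4)$, the Hamiltonian is
\[
\widetilde F=F+\Bigl(\frac{|p_4|^2}{2\mu_4}-\frac{m_4m_*}{|q_4|}\Bigr)+V,\qquad
V=-m_4\sum_{j=0}^3m_j\Bigl(\frac1{|q_4-x_j|}-\frac1{|q_4|}\Bigr).
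\]
Let $(\Lambda_4,\lambda_4,z_4)$ be canonical Poincar\'e variables for the middle term. This term equals $-c/(2\Lambda_4^2)$ with $c=\mu_4m_4^2m_*^2$, and the outer angular momentum is $\Lambda_4-|z_4|^2$.

Now let $\xi=(m,\nu,m_4)$ be close to a point $\xi_0$ whose component $(m,\nu)$ is non-resonant. Use the coordinates of \eqref{eq:Floquet} for the inner system. Fix the total angular momentum at $G_{m,\nu}+\rho^{-2}$, with $\rho>0$ small, and reduce by rotations by putting
\[
\theta_2=\lambda_4-\varphi,\qquad J_2=\Lambda_4-\rho^{-2},\qquad w_5=z_4e^{-i\varphi}.
\]
Then $J_0=J_2-I_5$, and we are in the setting of Section \ref{sec:KAM} with $p=2$ and $q=5$.

The outer semi major axis is proportional to $\Lambda_4^2=\rho^{-4}(1+\rho^2J_2)^2$. The outer eccentricity vector, seen from the direction $\varphi$, is an analytic function of $\rho w_5(1+\rho^2J_2)^{-1/2}$. Hence $\rho^4q_4e^{-i\varphi}$ is analytic at $\rho=0$, where it is a positive multiple of $e^{i\theta_2}$, and its Taylor coefficients in $\rho$ are trigonometric polynomials in $\theta_2$. Since $V=O(|q_4|^{-2})$, we get, up to a function of the parameters,
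\begin{equation}\label{eq:five}
\widetilde F=F+c\rho^6J_2+O(\rho^8).
\end{equation}
The remainder is analytic, and its Taylor coefficients in $\rho$ are again trigonometric polynomials in $\theta_2$.

\begin{lem}\label{lem:five}
As a family with parameters $(\xi,\rho)$, the Hamiltonian \eqref{eq:five} is formally integrable at $(\xi_0,0)$. Its frequency series is
\[
\omega=(1,\ \nu+c\rho^6,\ \tilde\beta_1,\dots,\tilde\beta_4,\ -\nu)+O(\rho^8).
\]
\end{lem}

\begin{proof}
We work with formal series in $(J,w,\bar w,\xi-\xi_0,\rho)$ whose coefficients are analytic in $\theta_1$ and trigonometric polynomials in $\theta_2$. First bring $F$ to the form \eqref{eq:N0}. The generating functions do not depend on $\theta_2$, so $J_2$ is unchanged. Suppose inductively that, for some $n\ge8$,
\[
\widetilde F=\cN_0+c\rho^6J_2+\rho^8\cN'(J,I;\xi,\rho)+\rho^nH_n+O(\rho^{n+1}).
\]
Decompose $H_n$ into Fourier components under the periodic flows of the seven actions $J_0,J_1,I_1,\dots,I_4$ and $J_2$. Index the components by $(l,l')\in\Z^6\times\Z$. The component $(0,0)$ is a function of the actions, and we add it to $\rho^8\cN'$ with its factor $\rho^n$.

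If $l\ne0$, the bracket with $\cN_0$ multiplies the component by $\pm i\,l\cdot\nabla\cN_0$. This series is invertible because $\xi_0$ is non-resonant. As before, at each order only the index of $\theta_1$ is unbounded, so there are no small divisors. These components are removed by a generating function of order $\rho^n$.

If $l=0$ and $l'\ne0$, the component commutes with $\cN_0$, and the bracket with $c\rho^6J_2$ multiplies it by $\pm i\,l'c\rho^6$. These components are removed by a generating function of order $\rho^{n-6}$.

Since $n-6\ge2$, all other terms created by the two transformations are $O(\rho^{n+2})$. This completes the induction. To reach a given finite order, only finitely many generating functions are needed, and they can be truncated to polynomials. Their time-one maps give the required analytic changes of variables. The frequency series is read off from \eqref{eq:Floquet} and $J_0=J_2-I_5$.
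\end{proof}

\begin{proof}[Proof of Theorem \ref{th:five}]
Consider a linear relation among the seven components of $\omega$, and set $\rho=0$ in it. By Proposition \ref{prop:indep}, it is a multiple of the relation $\omega_2+\omega_7=0$. But $\omega_2+\omega_7=c\rho^6+O(\rho^8)$ is not zero. So the components are independent, and Proposition \ref{prop:KAM} applies. It gives tori of both kinds, as close to $\{J=0,\ w=0\}$ as we wish, for a set of $(\xi,\rho)$ of density one at $(\xi_0,0)$.

For $\rho>0$ these are tori of the reduced system with $\Lambda=\rho^{-2}$. On them the inner system is close to $\gamma_{m,\nu}$, and the outer eccentricity is $O(\rho)$. The angles $\lambda_3-\varphi$ and $\lambda_4-\varphi$ differ from $\theta_1$ and $\theta_2$ by bounded amounts. Their mean frequencies are therefore the first two components of a Diophantine vector, and have irrational ratio. The Laplace argument $\vartheta$ stays near $\pi$, and \eqref{eq:angles} gives
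\[
\lambda_2-\varphi=2(\lambda_3-\varphi)-\vartheta,\qquad\lambda_1-\varphi=2(\lambda_2-\varphi).
\]
Hence the inner mean motions, measured from $\varphi$, are exactly in the ratio $4:2:1$.

Finally, fix $\delta=1/n$ and let $\mathcal B_n$ be the set of $\xi$ for which the conclusion of the theorem fails. If $\xi\in\mathcal B_n$ is near $\xi_0$, then only a null set of small $\rho>0$ can carry the tori just found. By Fubini's theorem, $\mathcal B_n$ has outer density zero at $\xi_0$. This holds for almost every $\xi_0$, so each $\mathcal B_n$ is null, and so is their union. A last application of Fubini's theorem gives the statement for almost all masses and almost all admissible $\nu$.
\end{proof}

\end{document}
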